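\documentclass[12pt]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Ch}{\mathbf T}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Intertwiners of surface diffeomorphisms and even skeins]
{Intertwiners of surface diffeomorphisms:\\ a comparison through even skeins}
\author{Claude}
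\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon, Wong and Yang attach two intertwiners to a surface diffeomorphism with an invariant character, one from the Kauffman bracket skein algebra and one from the Chekhov-Fock algebra, and show that they agree. We give a simpler proof, which uses no representation theory of the balanced Chekhov-Fock algebra. The quantum trace compares the two sides on skeins that are null-homologous modulo~2, and a central element turns any other homogeneous skein into one of these. We also show that a sign condition, implicit in the original proof, must be added to the statement at punctures whose holonomy has trace zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Volume Conjecture of Bonahon, Wong and Yang \cite{BWY} predicts that the hyperbolic volume of the mapping torus of a pseudo-Anosov diffeomorphism $\phi\colon S\to S$ governs the growth of the traces of certain operators $\Lambda$. These operators intertwine a representation of the Kauffman bracket skein algebra of $S$ with its image under $\phi$. Their definition is intrinsic, but gives no formula. An older operator $\bar\Lambda$, defined by Bonahon and Liu \cite{BL} from the Chekhov-Fock algebra of an ideal triangulation, can be written down explicitly. The link between the two is the main theorem of \cite{BWY}.

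\begin{thm}[{\cite[Theorem 16]{BWY}}]
\label{thm:Intro}
For a character with no nontrivial sign-reversal symmetry, and for data that match in the sense of \S{\upshape\ref{subsect:Statement}}, the intertwiners $\Lambda$ and $\bar\Lambda$ are conjugate up to a scalar of modulus $1$.
\end{thm}

The computations of \cite[\S4]{BWY} and \cite[\S5]{Wang} depend on this result, while more recent work such as \cite{GY} deals with $\bar\Lambda$ directly. The only proof that we know is the original one. It embeds both algebras in a third, the balanced Chekhov-Fock algebra, and builds a third representation and a third intertwiner. This requires the classification of the representations of the balanced algebra, through twisted homomorphisms and the integral Thurston form \cite[Props.~22--23]{BW3}. It also requires tracking these representations through diagonal exchanges \cite[Lemmas~28--29]{BW4}.

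Our proof dispenses with all of this. Call a skein \emph{even} if it is null-homologous modulo~2. The quantum trace of an even skein already lies in the ordinary Chekhov-Fock algebra. So the representation that defines $\bar\Lambda$ pulls back to a representation $\rho_0$ of the even skeins, and $\bar\Lambda$ is automatically an intertwiner for $\rho_0$. The absence of sign-reversal symmetries says that each homology class contains a central element $u$ that ought to act as the identity. The formula
$$
\rho'(x)=\rho_0(xu),
$$
for $x$ and $u$ in the same class, extends $\rho_0$ to all skeins and keeps the intertwiner. Apart from the facts needed to define $\Lambda$ and $\bar\Lambda$, we use only general properties of the quantum trace, on which the original proof also rests.

Several ingredients are borrowed. Pulling representations back by the quantum trace is the method of Bonahon and Wong \cite{BW3}. Even skeins appear in the work of Allegretti and Kim \cite{AK} and of Frohman, Kania-Bartoszy\'nska and L\^e \cite{FKL1}. The change of sign in \S\ref{subsect:Even} is Barrett's \cite{Bar}, and the comparison of signs of traces made there is familiar from the theory of $\PSL$--characters \cite{HP}. Recovering a module from its degree zero part is a standard device for strongly graded rings \cite{Dade}.

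We set up the two intertwiners and state the theorem precisely in \S\ref{sect:Setup}.

The proof is in \S\ref{sect:Proof}, except at punctures whose holonomy has trace $0$.

These punctures are treated in \S\ref{sect:TraceZero}. There the hypotheses printed in \cite{BWY} leave a sign undetermined. We prove the theorem for the sign that the original proof uses, and show by an example that it is false for the other sign.

\section{The two intertwiners of a surface diffeomorphism}
\label{sect:Setup}

Let $S$ be a connected oriented surface of genus $g$, with $p\geq1$ punctures and negative Euler characteristic, and let $\phi$ be an orientation-preserving diffeomorphism of $S$. For a puncture $v$, let $P_v$ be a small simple loop around $v$, representing $\alpha_v\in\pi_1(S)$. Fix an odd integer $n$, a primitive $n$--th root of unity $q$, and a square root with $(q^{1/2})^n=-1$. Put $d=n^{3g+p-3}$.

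\subsection{The skein algebra and its intertwiner}
\label{subsect:Skein}

For $s\in\C^*$, let $\K[s]$ be the algebra of framed links in $S\times[0,1]$ modulo the Kauffman relation $K_1=sK_0+s^{-1}K_\infty$, a trivial loop having the value $-s^2-s^{-2}$. (The parameter $A$ of \cite{BW1,BW2} is $s^{-1}$.) Links are drawn with vertical framing. We write
$$
\K^q=\K[q^{1/2}],\qquad \OO=\K[-1].
$$
The relations preserve homology classes modulo 2, so $\K[s]$ is graded by $G=H_1(S;\Z/2)$. Elements of degree $0$ are \emph{even}, and $\K^q_0\subset\K^q$ is the even subalgebra.

Let $T_n$ be the Chebyshev polynomial with $T_n(y+y^{-1})=y^n+y^{-n}$. Let $L^{T_n}$ be the skein obtained by threading $T_n$ along each component of a link $L$.

\begin{thm}[\cite{Bul,PS}, {\cite[Theorem 2]{BW2}}]
\label{thm:Shadow}
The unital algebra homomorphisms $\OO\to\C$ are exactly the maps $\chi_r$ given on knots by $\chi_r(K)=-\Trace r(K)$, for homomorphisms $r\colon\pi_1(S)\to\SL$. The rule $L\mapsto L^{T_n}$ defines an algebra homomorphism $\Ch\colon\OO\to\K^q$ with central image.
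\end{thm}

The map $\Ch$ commutes with the action $\phi_*$ of $\phi$, and it preserves degrees because $T_n$ is an odd polynomial.

A class $\epsilon\in H^1(S;\Z/2)$ acts on homomorphisms $r$ by $\epsilon r(\alpha)=(-1)^{\epsilon(\alpha)}r(\alpha)$, so that
\begin{equation}
\label{eqn:Twist}
\chi_{\epsilon r}(U)=(-1)^{\epsilon(c)}\chi_r(U)\qquad\text{for $U\in\OO$ of degree $c$.}
\end{equation}
It is a \emph{sign-reversal symmetry} of the character $[r]$ if $\chi_{\epsilon r}=\chi_r$.

A representation $\rho$ of $\K^q$ has \emph{invariants} $[r]$ and $(p_v)$ if
$$
\rho(\Ch(U))=\chi_r(U)\,\Id,\qquad \rho(P_v)=p_v\,\Id
$$
for all $U\in\OO$ and all punctures $v$.

The first set of data consists of a $\phi$--invariant irreducible character $[r]$, and of numbers $p_v=p_{\phi(v)}$ with $T_n(p_v)=-\Trace r(\alpha_v)$. The definition of $\Lambda$ in \cite{BWY} presupposes the unicity property for these data, quoted there from \cite{FKL1,GJS} (see also \cite{FKL2} on its range of validity):
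\begin{itemize}
\item[(U)] up to isomorphism, exactly one irreducible representation $\rho\colon\K^q\to\End(V)$ has these invariants, and $\dim V=d$.
\end{itemize}
The \emph{skein intertwiner} is then the operator $\Lambda$ such that
$$
\rho(\phi_*x)=\Lambda\,\rho(x)\,\Lambda^{-1}\quad\text{for all }x\in\K^q,
\qquad |\det\Lambda|=1.
$$
By Schur's lemma, it is determined up to conjugation and a scalar of modulus $1$. We will use (U) only once, to recognize $\rho$ at the end of the proof.

\subsection{The Chekhov-Fock algebra and its intertwiner}
\label{subsect:CF}

The material of this subsection comes from \cite{BL}. Let $\tau$ be an ideal triangulation with edges $\gamma_1,\dots,\gamma_e$. Its Chekhov-Fock algebra $\T^q_\tau$ has generators $X_i^{\pm1}$ and relations $X_iX_j=q^{2\sigma_{ij}}X_jX_i$, where $(\sigma_{ij})$ is the signed adjacency matrix of $\tau$. If $\gamma_{i_1},\dots,\gamma_{i_l}$ are the edges ending at $v$, listed with multiplicity, the Weyl-ordered monomial $H_v=[X_{i_1}\cdots X_{i_l}]$ is central.

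Edge weights $a\in(\C^*)^e$ are the shear-bend parameters of a pleated surface. Its holonomy $\bar r_a\colon\pi_1(S)\to\PSL$ can be taken to depend holomorphically on $a$, and is Fuchsian when all $a_i$ are positive. Since $\pi_1(S)$ is free, $\bar r_a$ lifts to $\SL$. Put $a_v=a_{i_1}\cdots a_{i_l}$. Given numbers $h_v$ with $h_v^n=a_v$, there is up to isomorphism a unique irreducible representation $\bar\rho\colon\T^q_\tau\to\End(\bar V)$ with
$$
\bar\rho(X_i^n)=a_i\,\Id,\qquad\bar\rho(H_v)=h_v\,\Id,
$$
and $\dim\bar V=d$.

Let $\Phi_{\tau\tau'}$ be the Chekhov-Fock coordinate change, from the fraction algebra of $\T^q_{\tau'}$ to that of $\T^q_\tau$. Let $\Psi\colon\T^q_\tau\to\T^q_{\phi(\tau)}$ send the generator of $\gamma_i$ to that of $\phi(\gamma_i)$, and put $F=\Phi_{\tau\phi(\tau)}\circ\Psi$.

The second set of data consists of a \emph{sweep}, that is, a sequence of diagonal exchanges and edge reindexings from $\tau$ to $\phi(\tau)$; of edge weights $a$ that are \emph{periodic}, in that the classical coordinate changes along the sweep are defined and bring $a$ back to itself; and of weights $h_v=h_{\phi(v)}$ as above. Then $\bar\rho\circ F$ is a well-defined representation isomorphic to $\bar\rho$. The \emph{Chekhov-Fock intertwiner} $\bar\Lambda$ is an isomorphism between them with $|\det\bar\Lambda|=1$. In particular,
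\begin{equation}
\label{eqn:CF}
\bar\rho(F(X))=\bar\Lambda\,\bar\rho(X)\,\bar\Lambda^{-1}
\qquad\text{whenever $X$ and $F(X)$ both lie in $\T^q_\tau$.}
\end{equation}

\subsection{The comparison theorem}
\label{subsect:Statement}

\begin{thm}
\label{thm:Main}
Let $\Lambda$ and $\bar\Lambda$ be the intertwiners of \S{\upshape\ref{subsect:Skein}} and \S{\upshape\ref{subsect:CF}}. Assume that $[r]$ has no nontrivial sign-reversal symmetry, and that
\begin{itemize}
\item[(i)] $[r]$ projects to the $\PSL$--character $[\bar r_a]$;
\item[(ii)] $p_v^2=h_v+h_v^{-1}+2$ for every puncture $v$;
\item[(iii)] if $\Trace r(\alpha_v)=0$, the square root $p_v$ in {\upshape(ii)} is $-k_v-k_v^{-1}$, with $k_v$ as in \S{\upshape\ref{subsect:Sign}}.
\end{itemize}
Then $\Lambda$ is conjugate, by an isomorphism $V\to\bar V$, to $\bar\Lambda$ times a scalar of modulus $1$. More precisely, $\rho$ can be realized on $\bar V$ so that $\Lambda=\bar\Lambda$ is an admissible choice.
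\end{thm}

Because $r$ is irreducible, (i) allows us to conjugate $r$ so that it is a lift of $\bar r_a$. We do so from now on.

\begin{rem}
The wording differs from \cite[Theorem 16]{BWY} in two places. First, the scalar is called an $n$--th root of unity there. Each operator is only defined up to a scalar of modulus $1$, so this can only refer to suitable choices, and for these we obtain the scalar~$1$. Second, (iii) is not listed there. The original proof does use the equality $p_v=-k_v-k_v^{-1}$, and derives it from (ii). That derivation fails when $\Trace r(\alpha_v)=0$, and Proposition~\ref{prop:Example} shows that (iii) cannot be omitted.
\end{rem}

\section{Comparing the intertwiners using even skeins}
\label{sect:Proof}

\subsection{The quantum trace homomorphism}

For $\omega\in\C^*$, let $\T^\omega_\tau$ have generators $Z_i^{\pm1}$ and relations $Z_iZ_j=\omega^{2\sigma_{ij}}Z_jZ_i$. When $\omega^4=q$, it contains $\T^q_\tau$ through $X_i=Z_i^2$, and $Z_v=[Z_{i_1}\cdots Z_{i_l}]$ satisfies $Z_v^2=H_v$.

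\begin{thm}[Bonahon-Wong]
\label{thm:QT}
There are algebra homomorphisms $\Tr^\omega_\tau\colon\K[\omega^2]\to\T^\omega_\tau$ with the following properties.
\begin{itemize}
\item[(Q1)] In each monomial of $\Tr^\omega_\tau(L)$, the exponent of $Z_i$ has the parity of the intersection number of $L$ with $\gamma_i$. Also, $\Tr^\omega_\tau(P_v)=Z_v+Z_v^{-1}$.
\item[(Q2)] If $\omega^4=q$ and $x$ is even, then $\Phi_{\tau\tau'}(\Tr^\omega_{\tau'}(x))=\Tr^\omega_\tau(x)$ and $\Psi(\Tr^\omega_\tau(x))=\Tr^\omega_{\phi(\tau)}(\phi_*x)$.
\item[(Q3)] If $K$ is a knot and all $a_i$ are positive, the Laurent polynomial $\Tr^1_\tau(K)$ takes the value $\pm\Trace\bar r_a(K)$ at $Z_i=\sqrt{a_i}$.
\item[(Q4)] If $\omega^4=q$ and $\omega^n=1$, then $\Tr^\omega_\tau(L^{T_n})$ is obtained from $\Tr^1_\tau(L)$ by substituting $Z_i^n$ for each $Z_i$.
\end{itemize}
\end{thm}

Properties (Q1)--(Q3) are part of the construction in \cite{BW1} (see its Theorems 1, 2 and 6), except for the formula for $P_v$, which is \cite[Lemma 18]{BW3}. Property (Q4) is \cite[Theorem 21]{BW2}.

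\subsection{Restricting to even skeins}
\label{subsect:Even}

Let $\omega$ be the $n$--th root of unity with $\omega^2=-q^{1/2}$, so that (Q4) applies. To pass from $q^{1/2}$ to $-q^{1/2}$, choose a map $Q\colon G\to\Z/2$ with $Q(b+c)=Q(b)+Q(c)+b\cdot c$, where $b\cdot c$ is the intersection form. Let $\cross(L)$ be the number of crossings of a diagram of $L$, whose parity is an invariant of the framed link, and put
$$
B(L)=(-1)^{\cross(L)+Q([L])}L.
$$
This sign is multiplicative under superposition, and it flips when a crossing is smoothed. So $B$ is an algebra isomorphism $\K[s]\to\K[-s]$ for every $s$. On even skeins it does not involve $Q$, and therefore commutes with $\phi_*$. The sign is unchanged when components are replaced by odd numbers of parallel copies, so $B$ also commutes with threading by $T_n$.

Consider the algebra homomorphisms
$$
\Theta=\Tr^\omega_\tau\circ B\colon\K^q\to\T^\omega_\tau,
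\qquad
\OO\ni U\mapsto t_U=\Tr^1_\tau(B(U))\in\C[Z_1^{\pm1},\dots,Z_e^{\pm1}].
$$
By (Q4),
\begin{equation}
\label{eqn:Frob}
\Theta(\Ch(U))=t_U(Z_1^n,\dots,Z_e^n).
\end{equation}
By (Q1), $\Theta$ sends $\K^q_0$ into $\T^q_\tau$. Likewise, for even $U$, we have $t_U=f_U(Z_1^2,\dots,Z_e^2)$ for a Laurent polynomial $f_U$.

\begin{lem}
\label{lem:Classical}
If $U\in\OO$ is even, then $f_U(b)=\chi_{r_b}(U)$ for every $b\in(\C^*)^e$ and every lift $r_b$ of $\bar r_b$.
\end{lem}

\begin{proof}
By \eqref{eqn:Twist}, the right-hand side is independent of the lift. It is thus a holomorphic function of $b$, and we may assume that all $b_i$ are positive. Then $\bar r_b$ is Fuchsian, so $\Trace r_b$ never vanishes. The homomorphism $U\mapsto t_U(\sqrt b)$ equals $\chi_{r'}$ for some $r'$, and (Q3) gives $\Trace r'(\alpha)=\delta(\alpha)\Trace r_b(\alpha)$ with $\delta(\alpha)=\pm1$.

For $M,N\in\SL$, let $x,y,z,w$ be the traces of $M$, $N$, $MN$, $MN^{-1}$. Squaring the identity $w=xy-z$ shows that $xyz$ is determined by $x^2,y^2,z^2,w^2$. Hence $\delta(\alpha)\delta(\beta)\delta(\alpha\beta)=1$, and $\delta$ is a homomorphism. By \eqref{eqn:Twist}, $\chi_{r'}$ and $\chi_{r_b}$ agree on even skeins.
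\end{proof}

Now let $\rho_0=\bar\rho\circ\Theta\colon\K^q_0\to\End(\bar V)$. For even $x\in\K^q$ and even $U\in\OO$,
\begin{align}
\label{eqn:A}
\rho_0(\phi_*x)&=\bar\Lambda\,\rho_0(x)\,\bar\Lambda^{-1},\\
\label{eqn:B}
\rho_0(\Ch(U))&=\chi_r(U)\,\Id,\\
\label{eqn:C}
\rho_0(P_v^2)&=(h_v+h_v^{-1}+2)\,\Id.
\end{align}
Indeed, (Q2) gives $F(\Theta(x))=\Theta(\phi_*x)\in\T^q_\tau$, so \eqref{eqn:A} is a case of \eqref{eqn:CF}. Next, \eqref{eqn:Frob} gives $\rho_0(\Ch(U))=f_U(a)\,\Id$, so \eqref{eqn:B} is Lemma~\ref{lem:Classical}. Finally, \eqref{eqn:C} follows from (Q1).

\subsection{Extending to all skeins}

\begin{prop}
\label{prop:Extend}
If the $\phi$--invariant character $[r]$ has no nontrivial sign-reversal symmetry, then $\rho_0$ extends to a representation $\rho'\colon\K^q\to\End(\bar V)$ that satisfies \eqref{eqn:A} and \eqref{eqn:B} for all $x\in\K^q$ and $U\in\OO$.
\end{prop}

\begin{proof}
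Let $\mathcal U$ be the set of elements $\Ch(U)$ with $U$ homogeneous and $\chi_r(U)=1$. These elements are central. The set $\mathcal U$ is closed under products, and under $\phi_*$ because $[r]$ is $\phi$--invariant. By \eqref{eqn:B}, $\rho_0$ sends its even elements to $\Id$.

It also contains elements of every degree. Indeed, the degrees in which $\chi_r$ is not identically zero form a subgroup of $G$. If this subgroup were proper, a nonzero $\epsilon$ vanishing on it would be a sign-reversal symmetry, by \eqref{eqn:Twist}.

For homogeneous $x\in\K^q$, choose $u\in\mathcal U$ of the same degree, put
$$
\rho'(x)=\rho_0(xu),
$$
and extend linearly. The choice is irrelevant, since for another choice $u'$ we have
$$
\rho_0(xu)=\rho_0(xu\cdot uu')=\rho_0(xu'\cdot u^2)=\rho_0(xu').
$$
Taking $u=1$ shows that $\rho'$ extends $\rho_0$. If $u$ serves for $x$ and $u''$ serves for $y$, then $uu''$ serves for $xy$ and $\phi_*u$ serves for $\phi_*x$. Therefore
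\begin{gather*}
\rho'(xy)=\rho_0(xu\cdot yu'')=\rho'(x)\rho'(y),\\
\rho'(\phi_*x)=\rho_0(\phi_*(xu))=\bar\Lambda\,\rho'(x)\,\bar\Lambda^{-1}.
\end{gather*}
Finally, if $x=\Ch(U')$ and $u=\Ch(U)$, then $\rho'(x)=\chi_r(U'U)\,\Id=\chi_r(U')\,\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We first check that $\rho'(P_v)=p_v\,\Id$. Write $T_n(y)=yR(y^2)$ for a polynomial $R$. By \eqref{eqn:C} and (ii), $\rho'(P_v^2)=p_v^2\,\Id$, so that
$$
R(p_v^2)\,\rho'(P_v)=\rho'(\Ch(P_v))=-\Trace r(\alpha_v)\,\Id=R(p_v^2)\,p_v\,\Id.
$$
If $\Trace r(\alpha_v)\neq0$, we can cancel $R(p_v^2)$. Otherwise we use (iii) and Lemma~\ref{lem:Sign} below.

Thus $\rho'$ has invariants $[r]$ and $(p_v)$, and so does any irreducible subrepresentation of $\rho'$. By (U), such a subrepresentation is isomorphic to $\rho$ and has dimension $d=\dim\bar V$. So we may take $\rho=\rho'$. By Proposition~\ref{prop:Extend}, $\bar\Lambda$ then has the two properties that define $\Lambda$.
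\end{proof}

\section{The case of a puncture with trace zero}
\label{sect:TraceZero}

\subsection{The sign of the puncture invariant}
\label{subsect:Sign}

The pleated surface has an ideal vertex fixed by $\bar r_a(\alpha_v)$. This point of $\mathbb{CP}^1$ is an eigenline of $r(\alpha_v)$, with some eigenvalue $\lambda_v$. Place it at $\infty$, so that the adjacent edges become vertical lines. The ratios of successive differences between the feet of these lines are the weights $a_{i_1},\dots,a_{i_l}$. Hence $\bar r_a(\alpha_v)$ has the form $\xi\mapsto a_v\xi+\text{const}$ for one orientation of $\alpha_v$, the same for all $a$, which we now fix. This gives $\lambda_v^2=a_v=h_v^n$. Define
$$
k_v=\lambda_v\,h_v^{(1-n)/2}.
$$
This is the unique number with $k_v^2=h_v$ and $k_v^n=\lambda_v$.

\begin{lem}
\label{lem:Sign}
The representation of Proposition~{\upshape\ref{prop:Extend}} satisfies $\rho'(P_v)=-(k_v+k_v^{-1})\,\Id$ at every puncture.
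\end{lem}

\begin{proof}
Choose $U\in\OO$ of degree $[P_v]$ with $\chi_r(U)=1$, and let $\eta=\pm1$ be such that $B(P_v)=\eta P_v$. By (Q1), there is a Laurent polynomial $m$ with
$$
\eta\,Z_{i_1}\cdots Z_{i_l}\,t_U=m(Z_1^2,\dots,Z_e^2)
$$
in commuting variables. In $\T^\omega_\tau$ we have $Z_v^n=Z_{i_1}^n\cdots Z_{i_l}^n$, because $\omega^n=1$. So (Q1) and \eqref{eqn:Frob} give
$$
\Theta(P_v\,\Ch(U))=(Z_v+Z_v^{-1})\,Z_v^{-n}\,m(X_1^n,\dots,X_e^n).
$$
Applying $\bar\rho$,
$$
\rho'(P_v)=\big(h_v^{(1-n)/2}+h_v^{-(1+n)/2}\big)\,m(a)\,\Id
=\lambda_v^{-1}m(a)\,(k_v+k_v^{-1})\,\Id.
$$

It remains to show that $m(a)=-\lambda_v$. For $b$ near $a$, choose lifts $r_b$ of $\bar r_b$ that vary continuously, with $r_a=r$, and let $\lambda_v(b)$ be the corresponding eigenvalue. Lemma~\ref{lem:Classical}, applied to the even skein $P_vU$, reads
$$
(1+b_v^{-1})\,m(b)=-\Trace r_b(\alpha_v)\,\chi_{r_b}(U)=-(1+b_v^{-1})\,\lambda_v(b)\,\chi_{r_b}(U).
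$$
Cancel the factor $1+b_v^{-1}$ on the dense set where it is nonzero, and let $b$ tend to $a$.
\end{proof}

\begin{rem}
The lemma also describes what happens when (iii) fails and the other hypotheses hold. The punctures where it fails form a $\phi$--invariant set, since $p_v$ and $\rho'(P_v)$ are both $\phi$--invariant. At each of them $\lambda_v^2=-1$, so we may replace $h_v$ by $h_v^{-1}$, and this replaces $k_v$ by $-k_v^{-1}$. The new weights satisfy (i)--(iii), so $\Lambda$ agrees with the Chekhov-Fock intertwiner of these new weights.
\end{rem}

\subsection{An example}

\begin{prop}
\label{prop:Example}
Theorem~{\upshape\ref{thm:Main}} is false without hypothesis {\upshape(iii)}.
\end{prop}

\begin{proof}
Let $S$ be the one-puncture torus and let $n=3$. Index the edges modulo 3 so that $X_iX_{i+1}=q^4X_{i+1}X_i=qX_{i+1}X_i$. Let $\phi$ be a rotation of order 3 with $\phi(\gamma_i)=\gamma_{i+1}$. The sweep is a single reindexing, and $F(X_i)=X_{i+1}$. The weights $a_1=a_2=a_3=\zeta=e^{\pi\mathrm i/6}$ are periodic.

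The four lifts of $[\bar r_a]$ are permuted by $\phi$, which has order 3, so one lift $[r]$ is $\phi$--invariant. Since $a_v=\zeta^6=-1$, the commutator $\alpha_v$ has trace $0\neq2$, and $r$ is irreducible. The simple closed curves disjoint from an edge generate $G$, and have traces $\pm(\zeta+1+\zeta^{-1})\neq0$ by \cite[Lemma 3]{BW1}. So $[r]$ has no nontrivial sign-reversal symmetry. Take $p_v=\sqrt3$, which is a root of $T_3$. Property (U) holds by \cite{FKL2}, because the characters with $\Trace r(\alpha_v)=0$ form a smooth surface.

Both $h_v=\zeta^2$ and $h_v=\zeta^{-2}$ satisfy $h_v^3=a_v$ and (ii). It suffices to show that $\Trace\bar\Lambda$ vanishes for exactly one of them, as the two operators cannot then both be conjugate to multiples of $\Lambda$.

The central element $C=qX_1X_2X_3$ satisfies $C^2=H_v$ and $C^3=X_1^3X_2^3X_3^3$, so $\bar\rho(C)=\zeta^3h_v^{-1}\,\Id$. For $W=X_1X_2^{-1}$ we have $F(W)=X_2X_3^{-1}=C^{-1}X_2^3W$. With $w=\bar\rho(W)$, this gives
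$$
\bar\Lambda\,w\,\bar\Lambda^{-1}=h_v\zeta^{-2}\,w.
$$
If $h_v=\zeta^{-2}$, then $w^{-1}\bar\Lambda w=\zeta^{-4}\bar\Lambda$, and so $\Trace\bar\Lambda=0$.

If $h_v=\zeta^2$, then $\bar\Lambda$ commutes with $w$. Put $x=\bar\rho(X_1)$. Since $w^3=\Id$ and $wx=qxw$, the space $\bar V$ has a basis $e_0$, $e_1=xe_0$, $e_2=xe_1$ with $we_j=q^je_j$. Hence $\bar\Lambda e_j=\mu_je_j$ for some $\mu_j\neq0$. The relation $\bar\Lambda x=\bar\rho(X_2)\bar\Lambda=w^{-1}x\bar\Lambda$ yields $\mu_1=q^{-1}\mu_0$ and $\mu_2=\mu_0$. Therefore $\Trace\bar\Lambda=(2+q^{-1})\mu_0\neq0$.
\end{proof}

\end{document}
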